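\documentclass[12pt]{amsart}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\T}{\Theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Deforming the curves $X_e(g^1_d)$]{Deforming the curves
$X_e(g^1_d)$ to non-jacobians: \\ a short proof of a theorem of Izadi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

One way to look for curves in principally polarized abelian varieties
is to start from a curve in a jacobian and to try to carry it out of
the jacobian locus $\cJ_g$. Motivated by the Hodge conjecture for
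theta divisors, Izadi \cite{I1}, \cite{I2} studied the first order
obstructions to doing so for the following curves.

Let $C$ be a non-hyperelliptic curve of genus $g$ and let $L$ be a
pencil of degree $d$ on $C$, complete or not. For $1\leq e<d$ put
\[
X=X_e(L):=\{D\in C^{(e)} : D\leq F\hbox{ for some }F\in L\}.
\]
Adding a fixed divisor maps $X$ onto a curve $\oX$ in
$A:=Pic^{g-1}C$. One says that $X$ {\em deforms out of} $\cJ_g$ if
$\oX$ extends to a flat subscheme of a first order deformation of
$(A,\T)$ which is not tangent to $\cJ_g$. The images of $X_e(L)$ and
$X_{d-e}(L)$ differ by a reflection of $A$, and for this reason the
normalization $d\geq 2e$ is in force in \cite{I2}. The main result of
that paper is contained in

\begin{theorem}\label{mainthm}
Let $3\leq e\leq g-3$ and $d\geq 2e$, and let $X_e(L)$ be reduced and
irreducible. Then $X_e(L)$ can deform out of $\cJ_g$ only when
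\begin{itemize}
\item $d=2e$ and $h^0(L)=e$, or
\item $d=2e+1$ and $h^0(L)=e+1$.
\end{itemize}
\end{theorem}

Izadi proves this under two further hypotheses: that all the curves
$X_{e'}(L)$ with $e'\leq e$ are integral, and that a genericity
condition holds for the intersections of $X$ with the singular loci of
translates of $\T$. We give a short proof which needs neither. Theorem
\ref{mainthm} will follow, by Clifford's Theorem, from

\begin{theorem}\label{thmineq}
Let $L$ be base-point-free, let $1\leq e<d$, and give $X_e(L)$ its
reduced structure. If $X_e(L)$ deforms out of $\cJ_g$, then
$h^0(L)\geq d-e$.
\end{theorem}

The idea is to move the problem from $X$ to $C$. For an effective
divisor $E$ of degree $g-2-e$ we have
\[
X+C+E\subset\T .
\]
On the surface $X\times C$, the obstruction to deforming $\T$ is the sum
of a term coming from $X$ and a term coming from $C$. If both $\T$ and
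$\oX$ deform, the second term must therefore vanish. When $h^0(L)<d-e$
and $E$ is general, this forces the deformation to annihilate the
quadrics which contain the canonical curve and the span of $E$. Each of
Petri's generators of the space of quadrics through the canonical curve
is of this kind for some $E$, so the deformation is tangent to $\cJ_g$.

Two ingredients come from \cite{I2}. One is the use of the inclusions
$X+q\subset\T$, for $q$ effective. The other is the fact that the
vanishing of $H^0(K-q-L)$ controls the sections of $\T$ on $X+q$. In
\cite{I2} this fact is derived from an Eagon--Northcott resolution; we
read it off from a vector bundle on $\bP^1$. Izadi then treats one $q$
at a time, using Green's exact sequence \cite{green} and the second
derivatives of the theta function along $Sing(\T)$, and the longest part
of her argument shows that the singular points met by the curves $X+q$
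detect all directions normal to $\cJ_g$. Letting $q$ run through the
complete curve $C+E$ removes this part altogether, as well as the
dimension estimates for the locus of those $q$ for which $X+q$ meets
$Sing(\T)$.

Passing from a subvariety to the family of theta divisors containing it
is the theta-duality of Pareschi and Popa \cite{PP}. The analogue of
Theorem \ref{thmineq} for the whole image $W_e$ of $C^{(e)}$, namely
that it does not deform out of $\cJ_g$ when $e\leq g-2$, is due to
Lombardi and Tirabassi \cite{LT}. Lemma \ref{lempush} is a global form
of the description of exterior powers as modules over symmetric
functions, for which see Laksov and Thorup \cite{LaT}. No result of
these papers, or of \cite{I1} and \cite{I2}, is used in the proofs of
the two theorems.

Plan of the paper: Section \ref{sectX} computes a direct image under the
map $X\ra\bP^1$, and Section \ref{sectrans} deduces from it the sections
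of $\T$ on $X+q$. In Section \ref{sectobs} the obstruction is
transferred to $C$. Theorem \ref{thmineq} is proved in Section
\ref{sectker} and Theorem \ref{mainthm} in Section \ref{sectconsq}. The
Appendix recalls Petri's quadrics.

\section*{Notation and Conventions}

The ground field is $\bC$. The curve $C$ is smooth, projective,
connected and non-hyperelliptic, with canonical divisor $K$. The letter
$L$ also stands for the divisor class of the pencil. We put
\[
V:=H^1(\cO_C)=H^0(K)^*,
\]
and for $G$ effective we write $V(G)\subset V$ for the annihilator of
$H^0(K-G)$. The kernel of $S^2H^0(K)\ra H^0(2K)$ is called $I_2(C)$. The
projections of a product are $p_1$ and $p_2$.

We have $T_A=V\otimes\cO_A$. Let $\T\subset A$ be the divisor of
effective classes and $\theta$ a section of $\cO_A(\T)$ defining it.
Differentiation gives a map
\[
d\theta : V\otimes\cO_{\T}\lra\cO_{\T}(\T),\qquad
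v\longmapsto\partial_v\theta|_{\T}.
\]
Riemann's Theorem (\cite{ACGH} Chapter VI) says that, at the class of an
effective divisor $G$ of degree $g-1$, the form $d\theta$ has kernel
$V(G)$ if $h^0(G)=1$ and is zero otherwise.

Pull-back by any Abel map $C\ra A$ identifies $H^1(\cO_A)$ with $V$. Up
to sign, this is the identification given by the polarization. Thus
\[
H^1(T_A)=V\otimes H^1(\cO_A)=H^1(V\otimes\cO_C)=V\otimes V,
\]
and we write $(\ ,\ )$ for the pairing of $H^0(K)\otimes H^0(K)$ with
this space. The first order deformations of the pair $(A,\T)$ form the
subspace $S^2V$ of symmetric tensors. Those tangent to $\cJ_g$ form the
annihilator $H^1(T_C)\subset S^2V$ of $I_2(C)$.

For a divisor $q$ of degree $g-1-e$, let $\psi_q:X\ra A$ be the map
$D\mapsto\cO_C(D+q)$. Translations and reflections act trivially on
$H^1(T_A)$, so we may take for $\oX$ the reduced image of any $\psi_q$.

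\section{The curve $X$ and its map to $\bP^1$}\label{sectX}

Until the end of Section \ref{sectker}, the pencil $L$ has no base
points and $X$ carries its reduced structure. Let $\phi:C\ra\bP^1$ be
the map defined by $L$. The induced map $C^{(e)}\ra(\bP^1)^{(e)}$ sends
$X$ to the small diagonal. This gives a finite morphism
$\pi:X\ra\bP^1$, of degree $\binom{d}{e}$, such that
$D\leq\phi^*(\pi(D))$.

For a line bundle $B$ on $C$, let $B^{[e]}$ be the vector bundle on
$C^{(e)}$ with fiber $H^0(B|_D)$ at $D$.

\begin{lemma}\label{lempush}
There is an isomorphism $\Lambda^e\phi_*B\cong\pi_*(\det B^{[e]}|_X)$.
\end{lemma}

\begin{proof}
Let $U\subset\bP^1$ be an affine open set and put $W:=\phi^{-1}(U)$.
Sections $s_1,\ldots,s_e\in H^0(W,B)$ define a section
\[
[s_1,\ldots,s_e]:D\longmapsto s_1|_D\wedge\ldots\wedge s_e|_D
\]
of $\det B^{[e]}$ over the affine variety $W^{(e)}$. These brackets span
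$H^0(W^{(e)},\det B^{[e]})$. Indeed, over $W^e$ the evaluation map
$H^0(B|_{x_1+\ldots+x_e})\ra\bigoplus B|_{x_j}$ is an isomorphism off
the diagonals, so its determinant embeds $H^0(W^{(e)},\det B^{[e]})$ in
the space of skew-symmetric tensors of $H^0(W,B)^{\otimes e}$. The
brackets go to the tensors $\det(s_i(x_j))$, which span that space.

Since $\pi^{-1}(U)$ is closed in $W^{(e)}$, the restrictions of the
brackets span $H^0(\pi^{-1}(U),\det B^{[e]}|_X)$. For $h\in\cO(U)$ and
$D\in\pi^{-1}(U)$, the restriction of $\phi^*h$ to the scheme $D$ is the
constant $h(\pi(D))$. As $X$ is reduced, the restricted bracket is
therefore $\cO(U)$-multilinear. We obtain a surjection
$\Lambda^e\phi_*B\ra\pi_*(\det B^{[e]}|_X)$. Both sheaves have rank
$\binom{d}{e}$ and the first is locally free, so the kernel is zero.
\end{proof}

\section{Translates of $\T$ containing $X$}\label{sectrans}

If $q$ is effective, then $\psi_q$ maps $X$ into $\T$, and the pull-back
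of $d\theta$ is a linear map
\[
\delta_q:V\lra H^0(X,\psi_q^*\cO_A(\T)).
\]

\begin{lemma}\label{lemsections}
Let $q$ be effective of degree $g-1-e$, with $h^0(q)=1$ and
$h^0(K-q-L)=0$. Then $h^0(X,\psi_q^*\cO_A(\T))=e+1$, and $\delta_q$ is
onto with kernel $V(q)$.
\end{lemma}

\begin{proof}
Put $B:=\cO_C(K-q)$, so that $h^0(B)=e+1$ by Riemann--Roch. We first
recall why
\[
\psi_q^*\cO_A(\T)\cong\det B^{[e]}|_X.
\]
The involution $M\mapsto\cO_C(K)\otimes M^{-1}$ preserves $\T$ and turns
$\psi_q$ into the map $D\mapsto B(-D)$. For any family of line bundles
of degree $g-1$, the pull-back of $\cO_A(\T)$ is the inverse of the
determinant of cohomology. For the family $B(-D)$ this inverse is $\det
B^{[e]}$, by the sequence $0\ra B(-D)\ra B\ra B|_D\ra 0$.

Now split $\phi_*B$ into line bundles. Since $h^0(B(-L))=0$, no summand
has positive degree. Since $h^0(B)=e+1$, exactly $e+1$ summands are
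trivial. Hence, by Lemma \ref{lempush},
\[
h^0(X,\psi_q^*\cO_A(\T))=h^0(\bP^1,\Lambda^e\phi_*B)=\binom{e+1}{e}=e+1.
\]
This is the codimension of $V(q)$ in $V$, so it only remains to find the
kernel of $\delta_q$.

We have $V(q)\subset V(D+q)$ for every $D\in X$. By Riemann's Theorem,
and because $X$ is reduced, $V(q)\subset\ker\delta_q$. Conversely, let
$F\in L$ be reduced. As $h^0(B(-F))=0$, there are points
$x_0,\ldots,x_e$ of $F$ and a basis $s_0,\ldots,s_e$ of $H^0(B)$ such
that $s_i(x_j)=0$ exactly when $i\neq j$. The divisor $D_i:=\sum_{j\neq
i}x_j$ belongs to $X$, and $H^0(K-q-D_i)=\bC s_i$. Thus $h^0(D_i+q)=1$,
and at $\psi_q(D_i)$ the form $d\theta$ is a nonzero multiple of
$s_i\in V^*$. A vector in $\ker\delta_q$ is therefore annihilated by all
the $s_i$, and so lies in $V(q)$.
\end{proof}

\section{The first order obstruction on $X\times C$}\label{sectobs}

\subsection{} Let $Y\subset A$ be a closed subscheme, with normal sheaf
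$N_Y:=\cH om(\cI_Y,\cO_Y)$. Differentiating the equations of $Y$ gives a
map $V\otimes\cO_Y\ra N_Y$, and hence
\[
\nu_Y:H^1(T_A)\lra H^1(V\otimes\cO_Y)\lra H^1(N_Y).
\]
If $Y$ deforms with $A$ in the direction $\eta$, then $\nu_Y(\eta)=0$,
whatever the singularities of $Y$. To see this, trivialize the
deformation of $A$ on an affine cover. On each open set the deformation
of $Y$ is then a section of $N_Y$, and the differences of these sections
are the image of a cocycle representing $\eta$. In particular
$\nu_{\T}$, which is induced by $d\theta$, vanishes on $S^2V$.

\subsection{} Fix an effective divisor $E$ of degree $g-2-e$ and
consider
\[
\mu:X\times C\lra\T,\qquad(D,t)\longmapsto\cO_C(D+E+t).
\]
Put $\cP:=\mu^*\cO_{\T}(\T)$ and $\cN:=p_{2*}\cP$. The map
$\mu^*d\theta:V\otimes\cO_{X\times C}\ra\cP$ corresponds by adjunction
to a map of sheaves on $C$
\[
\delta:V\otimes\cO_C\lra\cN .
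\]

\begin{lemma}\label{lemtransfer}
If $\oX$ deforms in the direction $\eta\in S^2V$, then $\eta$ is in the
kernel of
\[
H^1(\delta):V\otimes V=H^1(V\otimes\cO_C)\lra H^1(\cN).
\]
\end{lemma}

\begin{proof}
Choose $t_0\in C$, put $\psi:=\psi_{E+t_0}$ and take $\oX=\psi(X)$. Then
$\mu=m\circ(\psi\times id)$, where $m:A\times C\ra A$ sends $(M,t)$ to
$M(t-t_0)$. The map $m$ is the identity on $A\times\{t_0\}$ and an Abel
map on $\{M\}\times C$. So $m^*\eta=p_1^*\eta+p_2^*\eta$ by the
K\"unneth formula, and
\begin{equation}\label{eqsum}
\mu^*\eta=p_1^*\psi^*\eta+p_2^*\eta\qquad\hbox{in }
H^1(V\otimes\cO_{X\times C}).
\end{equation}
We send the three terms to $H^1(\cP)$ by $\mu^*d\theta$.

The image of $\mu^*\eta$ is $\mu^*\nu_{\T}(\eta)=0$.

The image of $p_1^*\psi^*\eta$ is also zero. Indeed, $m^*\theta$
vanishes on the reduced scheme $\oX\times C$, whose normal sheaf in
$A\times C$ is $p_1^*N_{\oX}$. Evaluation on $m^*\theta$ gives the
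second arrow in
\[
V\otimes\cO_{\oX\times C}\lra p_1^*N_{\oX}\lra
m^*\cO_A(\T)|_{\oX\times C}.
\]
Since $m$ is a translation for each fixed $t$, the composition is
$m^*d\theta$. The first arrow sends $p_1^*(\eta|_{\oX})$ to
$p_1^*\nu_{\oX}(\eta)=0$, and pulling back to $X\times C$ gives the
assertion.

By (\ref{eqsum}), the image of $p_2^*\eta$ in $H^1(\cP)$ is zero. But
this is also the image of $H^1(\delta)(\eta)$ under the edge map
$H^1(p_{2*}\cP)\ra H^1(\cP)$ of the Leray spectral sequence, which is
injective.
\end{proof}

\section{The kernel of the map $S^2V\ra H^1(\cN)$}\label{sectker}

\subsection{} Call $R=\sum\alpha_k\otimes\beta_k\in H^0(K)\otimes
H^0(K)$ a {\em relation} if $\sum\alpha_k\beta_k=0$ in $H^0(2K)$.

\begin{lemma}\label{lemrelations}
Suppose that $h^0(K-E-L)=0$ and that $h^0(E+t)=1$ for all $t\in C$. If
$\oX$ deforms in the direction $\eta\in S^2V$, then $(R,\eta)=0$ for
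every relation $R\in H^0(K-E)\otimes H^0(K)$.
\end{lemma}

\begin{proof}
Lemma \ref{lemsections} applies to $q=E+t$ for every $t\in C$. In
particular $h^0(\cP|_{X\times\{t\}})$ is constant. By Grauert's Theorem
(\cite{hartshorne} III.12.9), $\cN$ is a vector bundle with fibers
$H^0(\cP|_{X\times\{t\}})$, so the fiber of $\delta$ at $t$ is
$\delta_{E+t}$. Hence $\delta$ identifies $\cN$ with the quotient of
$V\otimes\cO_C$ by a subbundle with fibers $V(E+t)$.

Write $R=\sum\alpha_k\otimes\beta_k$ with $\alpha_k\in H^0(K-E)$, and
define
\[
r:V\otimes\cO_C\lra\cO_C(K),\qquad v\longmapsto\sum\langle
\alpha_k,v\rangle\,\beta_k .
\]
After trivializing $\cO_C(K)$ at $t$, the fiber of $r$ at $t$ is the
linear form $\sum\beta_k(t)\alpha_k\in H^0(K-E)$. Because
$\sum\alpha_k\beta_k=0$, this section of $\cO_C(K-E)$ vanishes at $t$.
So it lies in $H^0(K-E-t)$ and annihilates $V(E+t)$. Therefore $r$
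factors through $\delta$, and $H^1(r)(\eta)=0$ by Lemma
\ref{lemtransfer}. Finally, by Serre duality, the map $H^1(r):V\otimes
V\ra H^1(K)=\bC$ is the pairing with $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thmineq}} Suppose that $h^0(L)<d-e$
and that $\oX$ deforms in the direction $\eta\in S^2V$. We must show
that $\eta$ annihilates $I_2(C)$. By Riemann--Roch,
\[
0\leq h^0(K-L)\leq g-2-e .
\]
Choose general points $t_1,\ldots,t_g$ of $C$ and put
$P:=t_3+\ldots+t_g$. Every divisor $E\leq P$ of degree $g-2-e$ is
general, so $h^0(K-E-L)=0$. By Lemma \ref{lempetri}(1) of the Appendix,
we also have $h^0(E+t)=1$ for all $t$. Thus Lemma \ref{lemrelations}
applies to all these $E$.

By Lemma \ref{lempetri}(2), the space $I_2(C)$ is spanned by the images
of relations
\[
R_{ij}\in H^0(K-(P-t_i))\otimes H^0(K),\qquad 3\leq i<j\leq g.
\]
The divisor $P-t_i$ has degree $g-3\geq g-2-e$, so it contains one of
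the divisors $E$. Hence $(R_{ij},\eta)=0$ for all $i$ and $j$. As $\eta$
is symmetric, it annihilates $I_2(C)$. \qed

\section{The consequences of Theorem \ref{thmineq}}\label{sectconsq}

\subsection{Proof of Theorem \ref{mainthm}} First, $L$ has no base
points. Otherwise let $L_0$ be its moving part and put $k:=\min(e,\deg
L_0)\geq 2$. Since $e<d$, the base divisor contains a divisor $G+x$,
with $G$ effective of degree $e-k$ and $x\in C$. Then $G+X_k(L_0)$ and
$G+x+X_{k-1}(L_0)$ are two curves in $X$ with finite intersection,
although $X$ is irreducible.

Suppose now that $X$ deforms out of $\cJ_g$. Theorem \ref{thmineq} gives
$h^0(L)\geq d-e$, that is, $h^0(K-L)\geq g-1-e\geq 2$. So $L$ is special
and is neither trivial nor canonical. Since $C$ is not hyperelliptic,
Clifford's inequality for $L$ is strict, and
\[
2(d-e)\leq 2h^0(L)\leq d+1 .
\]
Therefore $d\leq 2e+1$. For $d=2e$ these inequalities give $h^0(L)=e$,
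and for $d=2e+1$ they give $h^0(L)=e+1$. \qed

\subsection{} Irreducibility served only to exclude base points. So the
conclusion of Theorem \ref{mainthm} holds for the reduced curve of every
base-point-free pencil, even if that curve is reducible or contains
divisors which move. For $e=g-2$, a case not covered in \cite{I2},
Theorem \ref{thmineq} shows that such a curve can deform out of $\cJ_g$
only if $L$ is special. We make no claim about non-reduced curves, nor
about the existence of deformations in the two remaining cases.

\subsection{} We add a remark on the normalization $d\geq 2e$. Let $L$
be base-point-free, with $3\leq e\leq g-3$ and $e<d<2e$. Theorem
\ref{thmineq} for $X_{d-e}(L)$ and Clifford's Theorem leave only the
possibility $d=2e-1$, $h^0(L)=e$. This is the second case of Theorem
\ref{mainthm}, with $d-e$ in the place of $e$. Here $L$ has Clifford
index $1$ and $h^0(L),h^1(L)\geq 3$, so $C$ is a plane quintic, $d=5$
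and $d-e=2$. That curve does not deform out of $\cJ_g$ either, since by
\cite{I1} a curve $X_2(g^1_5)$ can do so only in genus $4$.

\section{Appendix}

The following is the first step of Petri's analysis of the canonical
ideal (\cite{ACGH} Chapter III, \S 3). We include the classical proof.

\begin{lemma}\label{lempetri}
Let $t_1,\ldots,t_g\in C$ be general and put $P:=t_3+\ldots+t_g$. Then
\begin{enumerate}
\item $h^0(P+t)=1$ for all $t\in C$;
\item there are relations $R_{ij}\in H^0(K-(P-t_i))\otimes H^0(K)$, for
$3\leq i<j\leq g$, whose images in $S^2H^0(K)$ span $I_2(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the General Position Theorem (\cite{ACGH} page 109), a general
hyperplane section of the canonical curve is reduced, and any $g-1$ of
its points are linearly independent. Taking for $P$ a sum of $g-2$ of
them, we see that $|K-P|$ is a pencil without base points. By
Riemann--Roch this is (1).

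Let $\omega_1,\ldots,\omega_g$ be a basis of $H^0(K)$ such that
$\omega_i(t_j)=0$ exactly when $i\neq j$. Then $\omega_1$ and $\omega_2$
span $H^0(K-P)$. By the base-point-free pencil trick, the kernel of
\[
H^0(K)\oplus H^0(K)\lra H^0(2K-P),\qquad
(\alpha,\beta)\longmapsto\omega_1\alpha+\omega_2\beta
\]
is isomorphic to $H^0(P)$, so it is spanned by $(\omega_2,-\omega_1)$.
As $h^0(2K-P)=2g-1$, the map is onto. For $3\leq i<j\leq g$ the product
$\omega_i\omega_j$ vanishes on $P$, so there is a relation
\[
R_{ij}=\omega_i\otimes\omega_j-\omega_1\otimes\alpha_{ij}
-\omega_2\otimes\beta_{ij}.
\]
Its first factors $\omega_i$, $\omega_1$, $\omega_2$ all vanish on
$P-t_i$.

Modulo the images of the $R_{ij}$, an element of $I_2(C)$ has the form
$\omega_1\alpha+\omega_2\beta+\sum_{i\geq 3}c_i\omega_i^2$. Evaluating
at $t_i$ gives $c_i=0$. Then $(\alpha,\beta)$ is a multiple of
$(\omega_2,-\omega_1)$, and the element is zero in $S^2H^0(K)$.
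\end{proof}

\begin{thebibliography}{9}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris,
\emph{Geometry of algebraic curves}, vol.~I, Springer-Verlag, New York,
1985.

\bibitem{green}
M.~Green, \emph{Quadrics of rank four in the ideal of a canonical
curve}, Invent. Math. \textbf{75} (1984), 85--104.

\bibitem{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Springer-Verlag, New York,
1977.

\bibitem{I1}
E.~Izadi, \emph{Deforming curves in jacobians to non-jacobians I: curves
in $C^{(2)}$}, Geom. Dedicata \textbf{116} (2005), 87--109;
arXiv:math/0103204.

\bibitem{I2}
E.~Izadi, \emph{Deforming curves in jacobians to non-jacobians II:
curves in $C^{(e)}$, $3\leq e\leq g-3$}, Geom. Dedicata \textbf{115}
(2005), 33--63; arXiv:math/0402062.

\bibitem{LaT}
D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior
powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56}
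(2007), 825--845.

\bibitem{LT}
L.~Lombardi and S.~Tirabassi, \emph{Deformations of minimal cohomology
classes on abelian varieties}, arXiv:1410.7986.

\bibitem{PP}
G.~Pareschi and M.~Popa, \emph{Generic vanishing and minimal cohomology
classes on abelian varieties}, Math. Ann. \textbf{340} (2008), 209--222;
arXiv:math/0610166.

\end{thebibliography}

\end{document}
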